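# Flag spheres with few equators abound in every dimension at least three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Venturello constructed a flag 3-sphere that is not a suspension, has no contractible edge, and has no induced equators other than vertex links. He asked whether there are infinitely many such spheres in each dimension $d\ge3$, and he asked for examples in every dimension that are not joins. We settle both problems with boundary complexes of polytopes. For every $d\ge 3$, the number of polytopal non-join examples with exactly $n$ vertices is $2^{\Theta(n\log n)}$. Up to the constant in the exponent, this is the number of all simplicial polytopes of that dimension.

## 1. Introduction

A simplicial complex is *flag* if it is the clique complex of its graph. An *equator* of a flag sphere is an induced subcomplex that is a homology sphere of codimension one. Every vertex link is an equator. An edge is *contractible* if it lies in no induced 4-cycle, or equivalently if contracting it gives a flag sphere. Call a flag sphere *irreducible* if

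1. it is not a suspension,
2. it has no contractible edge, and
3. all of its equators are vertex links.

Chudnovsky and Nevo [CN] proposed an inductive approach to Gal's conjecture whose three reduction steps correspond to the failure of these conditions. Irreducible spheres admit none of the three steps.

**Previous results.** There are no irreducible spheres of dimension 1 or 2 [CN]. Venturello [V] constructed an irreducible 3-sphere $\Delta_{12,33}$ with 12 vertices, and found examples with 13 to 16 vertices by computer. Their joins give finitely many examples in each dimension $d\equiv3\pmod 4$. In [V, §5] he asked for non-join examples in all dimensions, and whether there are infinitely many irreducible $d$-spheres for each fixed $d\geq3$.

The later results that I know of concern condition 2 alone. Lai and Wan [LW] proved that $\Delta_{12,33}$ is the only 12-vertex flag 3-sphere satisfying it. Avramidi, Okun and Schreve [AOS, §6] note that infinitely many flag $d$-spheres satisfy it for each $d\ge3$, by doubling and suspending. These operations violate conditions 3 and 1, respectively. They also record a nonconstructive argument of Adiprasito for $d\geq5$.

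**New results.**

**Theorem 1.** *Fix $d\ge3$. Let $p_d(n)$ be the number of combinatorial types of simplicial $(d+1)$-polytopes with exactly $n$ vertices whose boundary is an irreducible flag sphere and is not a join. Then*
$$p_d(n)=2^{\Theta(n\log n)}\qquad(n\to\infty).$$
*In particular, such polytopes exist for every sufficiently large $n$.*

The lower bound is the new part. The upper bound follows from the theorem of Goodman and Pollack [GP] that there are at most $n^{D(D+1)n}$ types of simplicial $D$-polytopes with $n$ vertices. We also obtain examples of explicit sizes.

**Theorem 2.** *Irreducible flag $d$-spheres that are not joins exist with the following numbers of vertices:*

* *(a) $3a+1+(d-3)(2a-3)$, for all $d\ge3$ and $a\ge4$. These spheres are polytopal, and for $d=3$ they are vertex-transitive.*
* *(b) Every $n\ge154$, for $d=3$.*
* *(c) $4d$, for every $d\ge3$.*

All our examples satisfy a stronger form of condition 3: every induced normal pseudomanifold of codimension one, whatever its topology, is a vertex link.

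Section 3 gives an operation that raises the dimension. Section 4 gives an infinite family in dimension three. Section 5 modifies this family locally in many ways, and Section 6 determines the equators of the resulting spheres.

## 2. Hypersurfaces and their sides

All ambient spheres below are PL. Let $\Delta$ be a flag $d$-sphere with $d\ge2$. A *hypersurface* of $\Delta$ is an induced subcomplex $E$ that is a normal $(d-1)$-pseudomanifold. This means that $E$ is pure of dimension $d-1$, each $(d-2)$-face lies in exactly two facets, and all faces of smaller dimension, including the empty face, have connected links. Every equator is a hypersurface.

Normal pseudomanifolds are strongly connected, so $E$ has exactly one nonzero $(d-1)$-cycle mod 2. By Alexander duality, the subcomplex induced on $V(\Delta)\setminus V(E)$ has exactly two components. We call their vertex sets $A$ and $B$ the *sides* of $E$. Since $E$ is induced and has dimension $d-1$,

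$$A\text{ and }B\text{ are connected, no edge joins them, and every facet of }\Delta\text{ meets }A\cup B.\tag{1}$$

**Lemma 3.** *Let $E$ be a hypersurface with sides $A$ and $B$.*

* *(a) $E=\operatorname{lk}u$ if and only if $\{u\}$ is a side.*
* *(b) If $d\ge3$ and $x\in V(E)$, then $\operatorname{lk}_Ex$ is a hypersurface of $\operatorname{lk}_\Delta x$. Its sides are the sets of neighbours of $x$ in $A$ and in $B$.*

*Proof.* The mod 2 boundary of the sum of the facets meeting $A$ is a nonzero cycle. Each of its faces lies both in a facet meeting $A$ and in a facet meeting $B$, and hence lies in $E$. So this cycle is the sum of all facets of $E$. Thus every facet of $E$ extends to a facet of $\Delta$ by a vertex of $A$, and also by a vertex of $B$.

If $A=\{u\}$, this gives $E\subseteq\operatorname{lk}u$. The reverse inclusion holds because $E$ is induced and contains all neighbours of $u$. The other direction of (a) is clear.

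In (b), $\operatorname{lk}_Ex$ is induced and normal, so its complement in $\operatorname{lk}_\Delta x$ has two components. The neighbours of $x$ in $A$ and in $B$ partition this complement into two nonempty sets with no edge between them. So these sets are the components. ∎

Call $\Delta$ *strongly irreducible* if

* **(S1)** the complement of its graph is connected,
* **(S2)** every vertex is nonadjacent to at least three other vertices, and
* **(S3)** every hypersurface is a vertex link.

**Lemma 4.** *A strongly irreducible sphere is irreducible and is not a join.*

*Proof.* Condition (S1) excludes joins, and in particular suspensions. Condition (S3) implies condition 3. For condition 2 we use an observation from [CN].

Suppose the edge $uv$ lies in no induced 4-cycle. Let $S$ be the set of vertices other than $u,v$ that are adjacent to $u$ or $v$. Every clique in $S$ lies in $\operatorname{lk}u$ or in $\operatorname{lk}v$, since otherwise two of its vertices form an induced 4-cycle with $u$ and $v$. So $\Delta[S]$ is the union of the balls $(\operatorname{lk}u)-v$ and $(\operatorname{lk}v)-u$. They meet in their common boundary $\operatorname{lk}(uv)$.

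Hence $\Delta[S]$ is a hypersurface with side $\{u,v\}$. By (S3) and Lemma 3, it is the link of a vertex $w$ that forms the other side. Then $w$ has only two non-neighbours, contradicting (S2). ∎

## 3. Raising the dimension

**Proposition 5.** *Let $\Gamma$ be a strongly irreducible flag $d$-sphere with $n$ vertices, where $d\geq3$. Let $y$ be a vertex with $m$ non-neighbours whose link is not a suspension. Then there is a strongly irreducible flag $(d+1)$-sphere $\Gamma^+$ with $n+m+1$ vertices in which $y$ has $m$ non-neighbours and has link isomorphic to $\Gamma$. If $\Gamma$ is polytopal, so is $\Gamma^+$.*

Since $\Gamma$ is not a suspension, the proposition can be iterated with the same $y$ and $m$.

*Proof.* Let $L$ be the set of neighbours of $y$, and let $Z=\{z_1,\dots,z_m\}$ be its set of non-neighbours. Take a new vertex $y'$, let $e$ be the 1-simplex $yy'$, and form the one-point suspension
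$$\Gamma_0=(e*\operatorname{lk}_\Gamma y)\cup(\partial e*(\Gamma-y)).$$
This is a PL sphere, because subdividing $e$ gives the suspension of $\Gamma$. Now stellarly subdivide the edges $y'z_1,\dots,y'z_m$ in this order, with new vertices $z_1',\dots,z_m'$. Call the result $\Gamma^+$, and put $Z'=\{z_1',\dots,z_m'\}$. One-point suspension is dual to the classical wedge of a polytope, and stellar subdivision is dual to truncation. So both preserve polytopality.

*Flagness.* When an edge $f$ is subdivided with new vertex $w$, the new non-faces are the supersets of the following sets: the old minimal non-faces, the edge $f$, and the sets $\{w\}\cup(M\setminus f)$, where $M$ is an old minimal non-face meeting $f$.

We claim that just before the $k$-th subdivision, every non-face contains a non-edge or one of the non-faces $\{y,y',z_j\}$ with $j\ge k$. This holds for $\Gamma_0$ because $\Gamma$ is flag. In the $k$-th subdivision, old non-edges produce only non-edges. The triple with $j=k$ contains the new non-edge $y'z_k$. Every set produced by one of the triples contains the new non-edge $yz_k'$. This proves the claim and shows that $\Gamma^+$ is flag.

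*Structure.* In $\Gamma_0$, both $y$ and $y'$ have link isomorphic to $\Gamma$. The subdivisions do not change the star of $y$. In the link of $y'$ they only rename $z_k$ as $z'_k$. So in $\Gamma^+$:

* $\operatorname{lk}y\cong\Gamma$ has vertex set $\{y'\}\cup L\cup Z$;
* $\operatorname{lk}y'\cong\Gamma$ has vertex set $\{y\}\cup L\cup Z'$;
* $\operatorname{lk}(yy')=\operatorname{lk}_\Gamma y$, and $z_k$ is adjacent to $z'_k$ for every $k$.

These facts are symmetric in $y$ and $y'$. The two links are induced copies of $\Gamma$ that overlap and cover all vertices. This gives (S1) and (S2).

*Hypersurfaces.* Let $E$ be a hypersurface of $\Gamma^+$ with sides $A$ and $B$. We show that one side is a single vertex. At least one of $y,y'$ lies in $E$: otherwise both lie in the same side, and the other side is empty.

Suppose exactly one of them lies in $E$, say $y'\in E$ and $y\in A$. Then $B\subseteq Z'$. By Lemma 3(b) and (S3) for $\operatorname{lk}y'$, either $|B|=1$ or $\operatorname{lk}_Ey'=\operatorname{lk}(yy')$. In the second case the sides of $\operatorname{lk}_Ey'$ are $\{y\}$ and $Z'$, so $B=Z'$ and $L\subseteq V(E)$. Every $z_k$ then has a neighbour in $B$, so $A=\{y\}$.

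Suppose both lie in $E$. One side of $\operatorname{lk}_Ey$ is a single vertex $u$, adjacent to every vertex of $\operatorname{lk}_Ey$. In particular $u$ is adjacent to $y'$, so $u\in L$. Likewise, one side of $\operatorname{lk}_Ey'$ is a single vertex $u'\in L$.

If $u$ and $u'$ lie in the same side of $E$, then $u=u'$ and that side is $\{u\}$. Otherwise they are nonadjacent. All other vertices of $L$ then lie in $E$ and are adjacent to both $u$ and $u'$. This makes $\operatorname{lk}_\Gamma y$ a suspension, contrary to assumption. ∎

## 4. A family of circulant flag 3-spheres

Let $a\ge4$ and $N=3a+1$. Distances in $\mathbb Z_N$ are cyclic distances. We write $[s,t]$ for $\{s,s+1,\dots,t\}$, read modulo $N$ where appropriate. Two elements are *far* if their distance is at least $a$, that is, if their difference lies in $[a,2a+1]$.

Let $X_a$ be the clique complex of the graph on $\mathbb Z_N$ whose edges are the *short edges* $e_i=\{i,i+1\}$ and the *long edges*, which join all far pairs. Put
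$$W(i)=[i+a+1,\;i+2a].$$
The following sets are 4-cliques:
$$T(i,j)=e_i\cup e_j\quad(j\in W(i)),\qquad H(i)=\{i,\,i+1,\,i+a+1,\,i+2a+1\}.$$

**Lemma 6.** *These are all the maximal cliques, and every triangle lies in at least two of them.*

*Proof.* The cyclic gaps of a clique sum to $3a+1$. Each gap is 1 or at least $a$, and no two consecutive gaps equal 1. So, up to rotation, a clique with at least three elements has gaps
$$(1,g,g'),\quad(a,a,a+1),\quad(1,g,1,g'),\quad\text{or}\quad(1,a,a,a),\qquad g,g'\ge a.$$
The last two patterns are the sets $T(i,j)$ and $H(i)$.

A triangle of the first kind is a translate of $\{0,1,j\}$ with $a+1\le j\le2a+1$. It lies in $T(0,j)$ if $j\le2a$, in $T(0,j-1)$ if $j\ge a+2$, and in $H(0)$ if $j\in\{a+1,2a+1\}$. In a triangle of the second kind, the gap $a+1$ can be split as $(1,a)$ or as $(a,1)$. Finally, every edge lies in a triangle of the first kind. ∎

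Put $\theta=\pi/N$, so that $\theta<1/4$. Let
$$\gamma(t)=(\cos2t,\sin2t,\cos3t,\sin3t),\qquad \gamma_k=\gamma(2k\theta),\qquad C_a=\operatorname{conv}\{\gamma_k:k\in\mathbb Z_N\}.$$
The polytope $C_a$ is one of the bi-cyclic polytopes whose faces were described by Smilansky [S]. The first member $X_4$ is known as the independence complex of the Gorenstein circulant graph $C_{13}(1,5)$; see [NO]. We verify the facets of $C_a$ directly, because their equations are needed later.

**Proposition 7.** *$X_a$ is the boundary complex of the simplicial 4-polytope $C_a$.*

*Proof.* Affine functions on $\mathbb R^4$ correspond, by restriction to $\gamma$, to trigonometric polynomials with frequencies $0,2,3$. A nonzero one has at most six zeros, so $\dim C_a=4$. For real $x_1,x_2$ define
$$\ell(x)=(x_1+x_2)x+x_1x_2+\tfrac34,\qquad \psi(x)=(x-x_1)(x-x_2)\ell(x).$$
The odd part of $\psi$ is $(x_1+x_2)(x^3-\frac34x)$. Hence, for every $\mu$, the function $\psi(\cos(t-\mu))$ is the restriction of an affine function.

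*The set $T(i,j)$.* Choose representatives with $a+1\le j-i\le2a$, and put
$$\mu=(i+j+1)\theta,\quad\sigma=(j-i)\theta,\quad x_1=\cos(\sigma-\theta),\quad x_2=\cos(\sigma+\theta).\tag{2}$$
The four points of $T(i,j)$ have $t-\mu=\pm\sigma\pm\theta$. At all other points $\gamma_k$, the value $x=\cos(t-\mu)$ satisfies $(x-x_1)(x-x_2)>0$.

Since $\frac\pi3+\frac{2\theta}3\le\sigma\le\frac{2\pi}3-\frac{2\theta}3$, we have $|\cos\sigma|\le\frac12-\theta/\sqrt3$. Together with $\cos\theta\ge1-\theta^2/2$, this gives $\cos\theta-|\cos\sigma|>\frac12$. Therefore
$$\ell(\pm1)=(\cos\theta\pm\cos\sigma)^2-\tfrac14>0,$$
and $\ell>0$ on $[-1,1]$. So our affine function vanishes on $T(i,j)$ and is positive at all other $\gamma_k$.

*The set $H(i)$.* By symmetry take $i=0$. Put
$$\mu=\theta,\qquad x_1=\cos\theta,\qquad x_2=\cos((2a+1)\theta)=\cos\big(\tfrac{2\pi}3+\tfrac\theta3\big).$$
Then $\psi$ vanishes on $H(0)$. At every other $\gamma_k$, either $x<x_2$ or $x_3\le x<x_1$, where $x_3=\cos((2a-1)\theta)=\cos(\frac{2\pi}3-\frac{5\theta}3)$.

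Write $x_1=1-\varepsilon$, $x_2=-\frac12-\eta$, $x_3=-\frac12+\xi$, and $s=x_1+x_2$. The bound $\varepsilon\le\theta^2/2$ and the mean value theorem give
$$0<\varepsilon\le\theta/8,\qquad\theta/4\le\eta\le\theta/3,\qquad\xi\ge\theta,\qquad s>1/3.$$
Consequently
$$\ell(x_2)=\varepsilon-\eta\big(s+\tfrac12-\varepsilon\big)\le\tfrac\theta8-\tfrac{3\theta}{16}<0,\qquad
\ell(x_3)=s\xi+\varepsilon-\tfrac\eta2+\varepsilon\eta\ge\tfrac\theta3-\tfrac\theta6>0.$$
Since $\ell$ is increasing, $\psi<0$ at all $\gamma_k$ outside $H(0)$.

Thus every maximal clique is exactly the set of points $\gamma_k$ on some supporting hyperplane. By Lemma 6, any three of its points lie on a second hyperplane that misses the fourth. So the four points are affinely independent and span a facet. By Lemma 6 again, this collection of facets is closed under crossing a ridge. The dual graph of $C_a$ is connected, so there are no other facets. ∎

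## 5. A local modification

A *block* is a set $P\cup Q\subset\mathbb Z_N$ with
$$P=[p-1,p+2],\qquad Q=[q-1,q+2],\qquad q-p\in[a+4,2a-3].$$
This condition is symmetric in $p$ and $q$. In $X_a$, a block induces the join of the paths $P$ and $Q$. This is a 3-ball with the nine facets $T(p+i,q+j)$, where $|i|,|j|\le1$. Its interior faces are those containing one of the four *inner edges*, which join $\{p,p+1\}$ to $\{q,q+1\}$.

Let $\mathcal F$ be a family of pairwise disjoint blocks. Form $X_a(\mathcal F)$ by replacing each of the corresponding balls with the cone over its boundary. We call the new vertices *apexes*.

In terms of graphs, we delete the inner edges and join each apex to the eight vertices of its block. A clique of the new graph is a face of $X_a$ containing no inner edge, or such a face inside a block together with that block's apex. All these sets are faces. So $X_a(\mathcal F)$ is a flag 3-sphere with $N+|\mathcal F|$ vertices. We record that

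$$\text{all facets }T(i,i+a+1)\text{ and all edges of length }1,\ a,\ a+1\text{ survive in }X_a(\mathcal F).\tag{3}$$

**Proposition 8.** *There is an absolute constant $a_0$ such that $X_a(\mathcal F)$ is polytopal for all $a\ge a_0$ and all $\mathcal F$.*

*Proof.* For each block, consider the affine combination
$$v=\tfrac7{16}(\gamma_p+\gamma_{p+1}+\gamma_q+\gamma_{q+1})-\tfrac3{16}(\gamma_{p-1}+\gamma_{p+2}+\gamma_{q-1}+\gamma_{q+2}).$$
We claim that $v$ is beyond the nine facets of the block and beneath all other facets of $C_a$.

The other facets adjacent to these nine are the twelve facets $T(p+i,q+j)$ in which one of $|i|,|j|$ is 2 and the other is at most 1. Let $T(p+i,q+j)$ be any of these 21 facets. Let $\varphi$ be its affine function from (2), so that $\varphi\ge0$ on $C_a$.

For $|k|\le4$, the point $\gamma_{q+j+k}$ has $t-\mu=\sigma+(2k-1)\theta$. At this point the three factors of $\psi$ are
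$$-2k\theta\sin\sigma+O(\theta^2),\qquad-2(k-1)\theta\sin\sigma+O(\theta^2),\qquad3\cos^2\sigma+\tfrac34+O(\theta).$$
The implied constants are absolute. Reflection about $\mu$ exchanges the indices $p+i+k$ and $q+j+1-k$. Hence
$$\varphi(\gamma_{p+i+k})\ \text{ and }\ \varphi(\gamma_{q+j+k})\quad\text{are both}\quad\kappa\theta^2k(k-1)+O(\theta^3),$$
where $\kappa=4\sin^2\sigma\,(3\cos^2\sigma+\frac34)\ge\frac94$.

The values of $k(k-1)$ for the vertices $p,p+1$ add up to $2i^2$. Those for $p-1,p+2$ add up to $2i^2+4$. The same holds for $q$ with $j$ in place of $i$. Therefore
$$\varphi(v)=\tfrac12\kappa\theta^2\,(i^2+j^2-3)+O(\theta^3).$$
For large $a$, this is negative for the nine facets and positive for the twelve.

The facets that $v$ is not strictly beneath correspond to the vertices of the polar polytope in a closed halfspace. They therefore form a connected set in the dual graph. This proves the claim.

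By the beneath–beyond theorem [G, §5.2], adding $v$ to $C_a$ replaces the nine facets with the cone over the boundary of their union. The affine function of each new facet is a positive combination of the functions of two old facets that share a triangle in the block. Neither of these old facets lies in another block. So the points chosen for the other blocks are beneath all new facets, and we can add the points one after another. ∎

## 6. All hypersurfaces are vertex links

**Proposition 9.** *The sphere $\Delta=X_a(\mathcal F)$ is strongly irreducible if $\mathcal F=\emptyset$ and $a\ge4$. It is strongly irreducible for every $\mathcal F$ if $a\ge51$.*

*Proof.* Vertices of $\mathbb Z_N$ at distance 2 or 3 are nonadjacent, and each apex is nonadjacent to $N-8$ vertices of $\mathbb Z_N$. This gives (S1) and (S2).

Suppose (S3) fails. By Lemma 3, there are sets $A$ and $B$ satisfying (1) with $|A|,|B|\ge2$.

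### Step 1. Each of $A$ and $B$ contains a far pair

Suppose $A$ contains no far pair of vertices of $\mathbb Z_N$. Then

$$\text{a vertex joined to }A\text{ by a long edge of }\Delta\text{ lies in neither }A\text{ nor }B.\tag{4}$$

First suppose $i,i+s\in A$ with $s\in\{1,2\}$. By (3), the set
$$\{i+a,\ i+a+1,\ i+2a+1,\ i+2a+2\}$$
is a facet of $\Delta$. Its first three vertices have distance $a$ or $a+1$ from $i$. Its last vertex has distance $a$ or $a+1$ from $i+s$. By (3) and (4), this facet misses $A\cup B$, contradicting (1). So no two vertices of $A\cap\mathbb Z_N$ have distance 1 or 2.

Thus $A$ contains neither a short nor a long edge. Since it is connected, it contains an apex $v$ and a vertex $x$ of its block $P\cup Q$, say $x\in P$. The set $A\cap P$ is a single vertex or consists of the two ends of $P$. So some short edge $e_k\subset P$ misses $A$. It also misses $B$, because its vertices are adjacent to $v$.

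The facet $T(k,q+2)$ of $X_a$ is contained in no block of $\mathcal F$, so it is a facet of $\Delta$. Its vertices $q+2$ and $q+3$ are joined to $x$ by long edges, and these are not inner edges. By (4), this facet misses $A\cup B$, a contradiction. The same argument applies to $B$.

### Step 2. The case $\mathcal F=\emptyset$

Choose far pairs $x,x'\in A$ and $z,z'\in B$. Each of $z,z'$ is within distance $a-1$ of both $x$ and $x'$. Both arcs between $x$ and $x'$ have length at least $a$. So the distances from $z$ to $x$ and $x'$ are attained inside the arc containing $z$, and likewise for $z'$. Since $z$ and $z'$ are far, they lie in different arcs. We may thus choose representatives
$$x<z<x'<z'<x+N$$
with consecutive differences at most $a-1$.

For $i\in[z+a,x+2a]$, both vertices of $e_i$ are adjacent to both $x$ and $z$. Hence $e_i$ misses $A\cup B$. Likewise, $e_j$ misses $A\cup B$ for $j\in[z'+a,x'+2a]$.

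Both intervals are nonempty, and $j-i$ takes every integer value from $z'-x-a$ to $x'-z+a$. The first of these values is at most $2a$, and the last is at least $a+1$. So we can choose $j\in W(i)$. Then the facet $T(i,j)$ contradicts (1).

### Step 3. The case of arbitrary $\mathcal F$ and $a\ge51$

Label $i\in\mathbb Z_N$ by $\mathsf A$ if $e_i$ meets $A$, by $\mathsf B$ if $e_i$ meets $B$, and by $\mathsf O$ otherwise. This is well defined by (1). Both $\mathsf A$ and $\mathsf B$ occur, by Step 1.

Since the blocks are disjoint, for each $i$ the set $T(i,j)$ is a facet of $\Delta$ for all but at most three $j\in W(i)$. So (1) gives the following rule.

> **(R)** If $i$ has label $\mathsf A$, $\mathsf B$, or $\mathsf O$, then $W(i)$ contains at most three indices with label $\mathsf B$, $\mathsf A$, or $\mathsf O$, respectively.

*(i) Some interval of $a-10$ indices has at most six labels other than $\mathsf O$.*

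Choose $i$ and $i+g$, with $g\ge1$, labelled $\mathsf A$ and $\mathsf B$ in some order and with only labels $\mathsf O$ between them. If $g\ge a-9$, the indices between them suffice.

Otherwise, consider the interval $[i+g+a+1,i+2a]\subseteq W(i)\cap W(i+g)$. It has $a-g\ge10$ elements, and by (R) at most six of them are not labelled $\mathsf O$. If $g=1$, we are done. If $g\ge2$, then $i+1$ has label $\mathsf O$, while $W(i+1)$ contains this interval and hence four labels $\mathsf O$. This contradicts (R).

Rule (R) is invariant under rotation. So we may assume that the interval in (i) is $M=[a+6,2a-5]$. Both (R) and $M$ are invariant under $i\mapsto-i$.

*(ii) No index with $|i|\le a-15$ has label $\mathsf O$.*

For $0\le i\le a-15$, the set $W(i)$ contains the ten elements $[2a-14,2a-5]$ of $M$. At least four of them have label $\mathsf O$. Now apply (R) and symmetry.

*(iii) The label is constant on $I=[22,a-15]$, and also on $-I$.*

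Suppose $i,i+1\in I$ have different labels. By (ii) these are $\mathsf A$ and $\mathsf B$. By (R), the set $W(i)\cap W(i+1)=[i+a+2,i+2a]$ has at most six labels other than $\mathsf O$. But it contains the seven indices
$$[2a+16,2a+22]=[15-a,21-a],$$
which contradicts (ii). The claim for $-I$ follows by symmetry.

*(iv) Conclusion.*

Exchanging $A$ and $B$ if necessary, assume that $-I=[15-a,-22]$ has label $\mathsf A$. For $19\le i\le2a-25$, the set $W(i)=[i-2a,i-a-1]$ contains at least four elements of $-I$. By (R), no such $i$ has label $\mathsf B$.

In particular, $I$ has label $\mathsf A$. By symmetry, no index in $-[19,2a-25]$ has label $\mathsf B$ either. Since $a\ge51$, we have $2a-25\ge N/2$. So all labels $\mathsf B$ lie in $[-18,18]$, and hence $B\cap\mathbb Z_N\subseteq[-18,18]$. As $36<a$, the set $B$ contains no far pair. This contradicts Step 1. ∎

**Lemma 10.** *If $0$ lies in no block of $\mathcal F$, then it has $2a-4+|\mathcal F|$ non-neighbours in $X_a(\mathcal F)$, and its link is not a suspension.*

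*Proof.* The non-neighbours of $0$ are $\pm2,\dots,\pm(a-1)$ and the apexes. Its link is the same as in $X_a$, with vertex set $\{\pm1\}\cup[a,2a+1]$.

In this link, $1$ is nonadjacent to $-1$ and $a$, and $-1$ is nonadjacent to $1$ and $2a+1$. The interval $[a,2a+1]$ has at least six elements, so each of its elements has non-neighbours in it at distances 2 and 3. Thus every vertex of the link has at least two non-neighbours in the link. A suspension point would have only one. ∎

## 7. Proofs of the theorems

Let $a\ge51$, $0\le r\le a/10$, and $b=\lfloor N/2\rfloor$. For a permutation $\tau$ of $\{1,\dots,r\}$, let $\mathcal F_\tau$ consist of the blocks with
$$(p,q)=(4k,\;b+4\tau(k)),\qquad k=1,\dots,r.$$
These are indeed blocks, because
$$a+4\le1.1a\le q-p\le1.9a+0.5\le2a-3.$$
They are pairwise disjoint and avoid $0$.

**Lemma 11.** *The spheres $X_a(\mathcal F_\tau)$ represent at least $r!/(2N)$ isomorphism types.*

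*Proof.* Every short edge lies in at least $a-3$ facets $T(i,j)$, and hence in more than seven triangles. An edge containing an apex lies in at most seven triangles.

A long edge $xz$ also lies in at most seven triangles. By the list of gap patterns in Lemma 6, the third vertex is one of $x\pm1,z\pm1$, or one of at most two vertices completing the pattern $(a,a,a+1)$, or the apex of the block containing $x$.

So any isomorphism between two of these spheres preserves the cycle of short edges. It acts on $\mathbb Z_N$ as one of the $2N$ dihedral symmetries. It also maps blocks to blocks, since these are the neighbourhoods of the remaining vertices. As $\mathcal F_\tau$ determines $\tau$, each type arises from at most $2N$ permutations. ∎

**Proof of Theorem 1.** Assume also that $a\ge a_0$. Apply Proposition 5 to $X_a(\mathcal F_\tau)$ a total of $d-3$ times, with $y=0$. By Propositions 8 and 9 and Lemma 10, the result is a polytopal, strongly irreducible flag $d$-sphere. Its number of vertices is
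$$3a+1+r+(d-3)(2a-3+r)=(2d-3)a+(d-2)r-3d+10.\tag{5}$$

Let $n$ be large. The numbers $2d-3$ and $d-2$ are coprime. So among the $2d-3$ consecutive integers starting at $\lfloor n/(40d)\rfloor$, there is an $r$ for which (5) equals $n$ with $a$ an integer. For large $n$ we have $a\ge n/(3d)$. Hence $a\ge\max(51,a_0)$ and $r\le a/10$, as required.

The initial 3-sphere is isomorphic to the link of a face with $d-3$ vertices in the final sphere. So each final type arises from at most $n^{d-3}$ initial types. Lemmas 4 and 11 give
$$p_d(n)\ge\frac{r!}{2n^{d-2}}=n^{\left(\frac1{40d}-o(1)\right)n}.$$
By [GP], $p_d(n)\le n^{(d+1)(d+2)n}$. ∎

**Proof of Theorem 2.** By Lemma 4, it suffices to give strongly irreducible spheres.

(a) Start with $X_a$, which is polytopal, vertex-transitive and strongly irreducible. Apply Proposition 5 a total of $d-3$ times, with $y=0$ and $m=2a-4$.

(b) Write $n=3a+1+r$ with $a\ge51$ and $r\in\{0,1,2\}$. Take $X_a(\mathcal F_\tau)$ for any $\tau$.

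(c) Start with Venturello's flag 3-sphere $\Delta_{12,33}$. Relabel its vertices $x_1,y_1,z_1,x_2,\dots,z_3$ as $0,\dots,8$, and $v_2,v_3,v_1$ as $w_0,w_1,w_2$. By the facet list in [V], its complement graph consists of the cycle on $\mathbb Z_9$, the triangle $w_0w_1w_2$, and the edges from $i$ to $w_{i\bmod3}$. So (S1) and (S2) hold.

Suppose both sides of a hypersurface contain an edge. The ends of these two edges induce a 4-cycle in the complement graph. Up to rotation, the only such cycle is $w_0,0,1,w_1$. So the sides contain $\{w_0,1\}$ and $\{w_1,0\}$, respectively. Each of these pairs is the full set of common non-neighbours of the other, so the pairs are the sides. The facet $\{2,4,6,8\}$ then contradicts (1). This proves (S3).

The vertex $0$ has three non-neighbours. Its link has vertex set $\{2,\dots,7,w_1,w_2\}$, and each of these vertices has at least two non-neighbours in that set. So the link is not a suspension. Applying Proposition 5 a total of $d-3$ times gives $12+4(d-3)=4d$ vertices. ∎
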